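\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Greedy}{\mbox{\sf Greedy}}

\title{On Colorings of Squares of $K_{2,t}$-Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the square $G^2$ of a $K_{2,t}$-minor-free graph $G$ has
inductiveness equal to the maximum degree $\Delta$ of $G$ as soon as
$\Delta\ge\min\{3t,\,2t+c\}$, where $c$ is an absolute constant. The clique
number, chromatic number and choosability of $G^2$ then equal $\Delta+1$.
For all four parameters the threshold is optimal up to the additive constant.
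If $G$ also has no $K_4$ minor, we find the exact threshold for inductiveness,
which is $2t+1$ for every $t\ge3$. The case $t=3$ of this result is a theorem
of Agnarsson and Halld\'orsson on outerplanar graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Two vertices of a graph $G$ are adjacent in its square $G^2$ when their
distance in $G$ is one or two. A coloring of $G^2$ needs at least $\Delta+1$
colors, where $\Delta$ is the maximum degree of $G$, since it is injective on
every closed neighborhood. Planar graphs can need $\lfloor3\Delta/2\rfloor+1$
colors. Wegner~\cite{Wegner} conjectured that this many suffice when
$\Delta\ge8$, and Lu and Wang~\cite{LuWang} have recently proved this for
large $\Delta$.

The \emph{inductiveness} $\ind(H)$ of a graph $H$, also called its degeneracy,
is the largest minimum degree of a subgraph of $H$. The algorithm \Greedy\
repeatedly deletes a vertex of minimum degree and then colors first-fit in the
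reverse order. It uses at most $\ind(H)+1$ colors, and the same argument bounds
the choosability $\ch(H)$. Thus
\begin{equation}
\label{eq:chain}
\Delta+1\le\omega(G^2)\le\chi(G^2)\le\ch(G^2)\le\ind(G^2)+1 .
\end{equation}
Agnarsson and Halld\'orsson~\cite{AH} proved that an outerplanar graph has
$\ind(G^2)\le\Delta+1$ if $\Delta\ge5$, and $\ind(G^2)=\Delta$ if
$\Delta\ge7$. Neither number can be lowered. Outerplanar graphs are the graphs
with no $K_4$ or $K_{2,3}$ minor. In this article we determine which
minor-closed classes have equality throughout~(\ref{eq:chain}) for large
$\Delta$, and how large $\Delta$ has to be.

\paragraph{Our results.}
The main result, Theorem~\ref{thm:main}, is that every $K_{2,t}$-minor-free
graph satisfies
\[
\ind(G^2)\le\max\bigl\{\Delta,\ \min\{3t,\,2t+c\}\bigr\}
\]
for an absolute constant $c$. There are such graphs with $\Delta=2t-2$ and
$\omega(G^2)=\Delta+2$, so the degree threshold is $2t+O(1)$ for each of the
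four parameters. It also follows that a minor-closed class has
$\chi(G^2)=\Delta+1$ for all large $\Delta$ if and only if it omits some
$K_{2,t}$.

For graphs with no $K_4$ or $K_{2,t}$ minor we obtain exact thresholds.
Theorem~\ref{thm:sp} gives $\ind(G^2)\le\Delta+1$ for $\Delta\ge2t-1$, and
$\ind(G^2)=\Delta$ for $\Delta\ge2t+1$. Both thresholds are sharp for every
$t\ge3$, and $t=3$ gives the two statements of~\cite{AH} above.
Table~\ref{tab:thresholds} summarizes the bounds. We do not determine the exact
threshold when $K_4$ minors are allowed, although we show that it exceeds
$2t+1$ for infinitely many $t$. Our value of $c$ is very large.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l||c|c|}
\hline
Excluded minors & $\ind(G^2)=\Delta$ & $\chi(G^2)=\Delta+1$\\ \hline
$K_4$, $K_{2,3}$ \cite{AH} & $d=7$ & $d=6$\\
$K_4$, $K_{2,t}$ & $d=2t+1$ & $2t-1\le d\le2t+1$\\
$K_{2,t}$ & $2t+1\le d\le2t+c$ & $2t-1\le d\le2t+c$\\ \hline
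\end{tabular}
\caption{The least $d$ such that the equality holds whenever $\Delta\ge d$.
In the last row we also have $d\le3t$.}
\label{tab:thresholds}
\end{center}
\end{table}

\paragraph{Related results.}
The equality $\chi(G^2)=\Delta+1$ for outerplanar graphs with $\Delta\ge7$ was
also obtained by Calamoneri and Petreschi~\cite{CP} and by Lih and
Wang~\cite{LW}. The closest later work is that of Hetherington and
Woodall~\cite{HW}, who proved $\ch(G^2)=\Delta+1$ for $K_{2,3}$-minor-free
graphs with $\Delta\ge6$. For choosability at $t=3$ their bound is sharper than
ours. For $t\ge4$ we know of no earlier result that gives $\Delta+1$ colors for
all $K_{2,t}$-minor-free graphs of large maximum degree.

The theorem of Havet, van den Heuvel, McDiarmid and Reed~\cite{HHMR} applies to
these graphs and gives $\ch(G^2)\le(3/2+o(1))\Delta$. For $K_4$-minor-free
graphs, Lih, Wang and Zhu~\cite{LWZ} proved the tight bound
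$\chi(G^2)\le\lfloor3\Delta/2\rfloor+1$ for $\Delta\ge4$. Civan, Deniz and
Yetim~\cite{CDY} proved $\chi(G^2)\le\Delta+t$ for $K_4$-minor-free graphs with
$\Delta\ge3$ and no $K_{2,t}$ subgraph. See~\cite{Cranston} for a survey.

Some ingredients of our proofs are familiar. The maximal connected set in
Lemma~\ref{lmm:three} adapts the classical way of finding a simplicial vertex in
a chordal graph. Lemma~\ref{lmm:popular} begins with an averaging step in the
style of dependent random choice~\cite{FS}. The minimal piece in
Section~\ref{sec:sp} takes the place of the strongly simplicial face
of~\cite{AH}, and the examples in Section~\ref{sec:lower} generalize the graph
$F_6$ of that paper.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation and states the basic reduction.
The main theorem is proved in Section~\ref{sec:ind}. Graphs without a $K_4$
minor are treated in Section~\ref{sec:sp}, and Section~\ref{sec:lower} contains
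the lower bounds.

\section{Definitions}
\label{sec:prelim}

\paragraph{Graph notation.}
Graphs are finite and simple. Distances and neighborhoods refer to $G$, not to
$G^2$. For a vertex set $A$, let $N(A)$ be the set of vertices outside $A$ with
a neighbor in $A$, and let $N[A]=A\cup N(A)$. We write $N^2[x]$ for the set of
vertices at distance at most two from $x$. A \emph{connected set} is a nonempty
vertex set that induces a connected subgraph. Throughout, $t\ge3$ and
\[
k=t-1 .
\]

\paragraph{Common neighbors.}
The \emph{common neighbors} of two sets $A$ and $B$ are the vertices of
$N(A)\cap N(B)$. We use the following observation constantly.

\begin{observation}
\label{obs:thin}
A graph is $K_{2,t}$-minor-free if and only if any two disjoint connected sets
have at most $k$ common neighbors.
\end{observation}
\begin{proof}
If there are $t$ common neighbors, contract the two sets. Conversely, consider
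a $K_{2,t}$ minor whose side of size two has branch sets $A$ and $B$. In each
other branch set take a path from $N(A)$ to $N(B)$, and add all but its last
vertex to $A$. The $t$ last vertices are then common neighbors.
\end{proof}

\paragraph{Inductiveness.}
To bound $\ind(G^2)$ we must find a vertex of small degree in $G^2[X]$ for every
nonempty $X\subseteq V(G)$. Given $X$ and $x\in X$, put
\[
F(x)=N^2[x]\cap X ,
\]
so that $x$ has degree $|F(x)|-1$ in $G^2[X]$. We say that $x$ is
\emph{covered} by a vertex $v$ of $G$ if $F(x)\subseteq N[v]$. Its degree in
$G^2[X]$ is then at most $\Delta$. Call $X$ \emph{uncovered} if it is nonempty
and none of its vertices is covered by any vertex of $G$.

\begin{observation}
\label{obs:reduce}
If every uncovered set $X$ contains a vertex $x$ with $|F(x)|\le d+1$, then
$\ind(G^2)\le\max\{\Delta,d\}$.
\end{observation}

Components can be treated separately. In the lemmas of Sections~\ref{sec:ind}
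and~\ref{sec:sp} we therefore assume that $G$ is connected and
$K_{2,t}$-minor-free, and that $X$ is uncovered.

\section{Inductiveness}
\label{sec:ind}

This section is devoted to our main result.

\begin{theorem}
\label{thm:main}
There is an absolute constant $c$ such that, for every $t\ge3$, every
$K_{2,t}$-minor-free graph $G$ of maximum degree $\Delta$ satisfies
\[
\ind(G^2)\le\max\bigl\{\Delta,\ \min\{3t,\,2t+c\}\bigr\}.
\]
In particular, $\ind(G^2)=\Delta$ whenever $\Delta\ge\min\{3t,\,2t+c\}$.
\end{theorem}

Both bounds rest on the next lemma. It applies when a connected set $B$ needs
just one more vertex to dominate the relevant part of $X$.

\begin{lemma}
\label{lmm:local}
Let $B$ be a connected set, let $v\notin B$, and let
$W=(X\cap N(v))\setminus N[B]$. Suppose that $W\ne\emptyset$ and that
$F(w)\subseteq N[B]\cup N[v]$ for all $w\in W$. Then some $x\in W$ satisfies
$|F(x)\setminus B|\le2k+3$.
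\end{lemma}
\begin{proof}
For $w\in W$ let $E(w)=F(w)\setminus(B\cup N[v])$, a subset of $N(B)$. Choose
$E$ minimal under inclusion among these sets, and put
\[
W^*=\{w\in W:E(w)=E\},\qquad
Y=\bigcup_{w\in W}E(w)\setminus E,\qquad
B_0=B\cup N[Y].
\]
The sets $B\cup Y$ and $B_0$ are connected and do not contain $v$. By the
minimality of $E$, each vertex of $W\setminus W^*$ is within distance two of
$Y$, and so lies in $N[B_0]$. If $w\in W^*$, then $F(w)\cap Y=\emptyset$, and so
$w\notin N[B_0]$.

\smallskip
{\sc First case: every vertex of $W^*$ has a neighbor in $N(B)-v$.}
Let $Z\subseteq N(B)-v$ be minimal such that every vertex of $W^*$ has a
neighbor in $Z$. Take $z\in Z$ and $x\in W^*$ with $N(x)\cap Z=\{z\}$. The set
$B_1=B_0\cup Z$ is connected and avoids $v$. Further, $W\subseteq N[B_1]$ and
$N[x]\cap B_1=\{z\}$.

Let $q\in F(x)\setminus(B\cup\{v,x,z\})$. If $q\in N(\{v,x\})\setminus B_1$,
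then, as $q\in N(B)\cup W$, it is a common neighbor of $\{v,x\}$ and $B_1$.
Otherwise $q\notin N[x]$, and either $q\in B_1$ or $q\in E$. Since $q\notin Y$,
in both events $q$ is a common neighbor of $N[x]$ and $B\cup Y$. Each of these
two pairs consists of disjoint connected sets. Hence
$|F(x)\setminus B|\le2k+3$.

\smallskip
{\sc Second case: the set $W^{**}$ of vertices of $W^*$ with no neighbor in
$N(B)-v$ is nonempty.}
A vertex $w\in W^{**}$ is not covered by $v$, so $F(w)$ has a vertex outside
$N[v]$. That vertex is not in $B$, since otherwise $w$ would have a neighbor in
$N(B)-v$. Thus $E\ne\emptyset$, and we fix $y\in E$.

Every vertex of $W^{**}$ has distance exactly two from $y$. Let
$Z\subseteq N(y)$ be minimal such that every vertex of $W^{**}$ has a neighbor
in $Z$. Take $z\in Z$ and $x\in W^{**}$ with $N(x)\cap Z=\{z\}$. The set
$B_1=B_0\cup(N(B)-v)\cup Z$ is connected and avoids $v$. Again
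$W\subseteq N[B_1]$ and $N[x]\cap B_1=\{z\}$.

Let $q\in F(x)\setminus(B\cup\{v,y,z\})$. If $q\notin B_1$, then $q\in W$, so
$q$ is a common neighbor of $\{v\}$ and $B_1$. If $q\in B_1$, then $q$ is a
common neighbor of the disjoint connected sets $N[x]$ and $B\cup Y\cup\{y\}$.
The bound follows as before.
\end{proof}

It remains to choose $B$ so that $F(x)\cap B$ is small. A simple choice gives
the bound $3t$.

\begin{lemma}
\label{lmm:three}
Some $x\in X$ satisfies $|F(x)|\le3k+4$.
\end{lemma}
\begin{proof}
Attach to $G$ a pendant path of three new vertices. This creates no $K_{2,t}$
minor, changes no set $F(x)$, and leaves $X$ uncovered. We can now choose a
maximal connected set $C$ such that $X_0=\{x\in X:\dist(x,C)\ge3\}$ is nonempty.
Fix $s\in N(C)$. By maximality, every vertex of $X_0$ has distance exactly two
from $s$.

Let $T\subseteq N(s)$ be minimal such that every vertex of $X_0$ has a neighbor
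in $T$. Take $v\in T$ and put $B=N[C]\cup(T-v)$. Then $B$ is connected,
$v\notin B$, and $X\subseteq N[B]\cup N[v]$. The set $W$ of
Lemma~\ref{lmm:local} is contained in $X_0$, and it is nonempty by the
minimality of $T$. Let $x$ be the vertex given by that lemma. Every vertex of
$F(x)\cap B$ other than $s$ is a common neighbor of $N[x]$ and $C\cup\{s\}$.
Hence $|F(x)|\le(2k+3)+(k+1)$.
\end{proof}

\paragraph{A region of linear size.}
To reach $2t+c$ we make $|F(x)\cap B|$ bounded. We first locate a region with
only $O(k)$ vertices of $X$, and then dominate most of it with boundedly many
vertices. For a set $C$ and a vertex $y\notin C$, let $\Omega(C,y,\rho)$ be the
set of vertices of $X$ joined to $y$ by a path of length at most $\rho$ in
$G-C$.

\begin{lemma}
\label{lmm:region}
There is an absolute constant $c_1$ for which one can find a connected set $C$
and a vertex $x_0\in X\setminus C$ such that, with $\Omega=\Omega(C,x_0,25)$,
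\begin{enumerate}
\item either $|C|=1$ and $\dist(x_0,C)\ge2$, or $\dist(x_0,C)=13$;
\item every vertex of $\Omega$ is within distance $13$ of $C$;
\item $|\Omega|\le c_1k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a pair $(w,y)$ an \emph{$h$-site} if $y\in X$, $\dist(w,y)\ge2$, and every
vertex of $\Omega(\{w\},y,27h)$ is within distance $h$ of $w$. There is no
$1$-site. If there is an $h$-site $(w,y)$ with $h\le13$, take one with $h$
minimum, and let $C=\{w\}$ and $x_0=y$.

Otherwise fix any vertex $r$, and let $x_0\in X$ have maximum distance $D$ from
$r$. Then $D\ge2$ because $X$ is uncovered, and $D>13$ because $(r,x_0)$ is a
$D$-site. Let $C$ be the ball of radius $D-13$ about $r$, and let $h=13$.

In both cases there is no $(h-1)$-site, and every vertex of $\Omega(C,x_0,27h)$
is within distance $h$ of $C$. The first two statements follow.

We claim that for all $q\in\Omega$ and $w\notin C\cup\{q\}$ there is a path of
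length less than $340$ from $q$ to $C$ that avoids $w$. Since $q$ is not covered
by $w$, there is $q'\in F(q)\setminus N[w]$, and a shortest path from $q$ to
$q'$ avoids $w$. Since $(w,q')$ is not an $(h-1)$-site, a path of length at most
$27(h-1)$ in $G-w$ leads from $q'$ to some $q''\in X$ with $\dist(q'',w)\ge h$.
If one of these two paths meets $C$, we are done. If not, then
$q''\in\Omega(C,x_0,27h)$. A shortest path from $q''$ to $C$ then has length at
most $h$, and so cannot contain $w$. The total length is at most
$2+27\cdot12+13=339$, which proves the claim.

Contract $C$ to a vertex $\gamma$, and fix $q\in\Omega-x_0$. Let $J$ be the
union of the following paths:
\begin{itemize}
\item a shortest $q$--$\gamma$ path $\Pi$;
\item for each inner vertex $w$ of $\Pi$, a $q$--$\gamma$ path avoiding $w$, as
in the claim;
\item a $q$--$x_0$ path of length at most $25$ that avoids $\gamma$.
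\end{itemize}
Then $J$ has fewer than $5000$ vertices, and no single vertex other than $q$
meets all paths of $J$ from $q$ to $\{x_0,\gamma\}$. By Menger's theorem, $J$
contains paths from $q$ to $x_0$ and from $q$ to $\gamma$ that share only $q$.

Color $x_0$ red and $\gamma$ blue. Color every other vertex of the contracted
graph red, blue or white, independently and uniformly. Let $A$ be the red
component containing $x_0$, and $B$ the blue component containing $\gamma$. By
the two paths just found, each $q\in\Omega-x_0$ is a common neighbor of $A$ and
$B$ with probability at least $3^{-5000}$. Therefore
$|\Omega|-1\le3^{5000}k$.
\end{proof}

\paragraph{Dominating the region.}
The next lemma drives a greedy domination procedure.

\begin{lemma}
\label{lmm:popular}
There is an absolute constant $\delta>0$ with the following property. Let
$k\ge8$, and let $U$ and $Y\ne\emptyset$ be vertex sets such that
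$|U|\le c_1k$ and $|N^2[y]\cap U|\ge2k$ for all $y\in Y$. Then some vertex $z$
satisfies $|N[z]\cap Y|\ge\delta|Y|$.
\end{lemma}
\begin{proof}
Let $\eta=1/(4c_1)$, and choose an integer $m$ with $(1-\eta)^m<1/12$. Put
$\varepsilon=1/(72m)$ and $\delta=\varepsilon/c_1^2$, and suppose that no such
$z$ exists.

Each $N^2[y]$ with $y\in Y$ contains at least $k^2$ ordered pairs of distinct
vertices of $U$. Hence there are distinct $p,p'\in U$ for which
$Y'=Y\cap N^2[p]\cap N^2[p']$ has at least $|Y|/c_1^2$ elements. Every closed
neighborhood contains fewer than $\varepsilon|Y'|$ vertices of $Y'$. Let $U'$
consist of the vertices $q\in U\setminus\{p,p'\}$ with
$|N^2[q]\cap Y'|\ge\eta|Y'|$. Averaging over $Y'$ gives
$2k\le|U'|+2+\eta c_1k$, and so $|U'|\ge3k/2$.

Choose $y_1,\dots,y_m,y_1',\dots,y_m'\in Y'$ independently and uniformly, and
let $D=\bigcup_iN[y_i]$ and $D'=\bigcup_iN[y_i']$. A fixed vertex lies in $D$
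with probability at most $m\varepsilon$, and the same holds for $D'$. Let $A$ be
the component containing $p$ of the graph induced by
$\{p\}\cup(D\setminus(D'\cup\{p'\}))$. Define $B$ in the same way, with the
roles of $(p,D)$ and $(p',D')$ exchanged. These are disjoint connected sets.

Fix $q\in U'$. The probability that one of $q,p,p'$ lies in $D\cup D'$ is at
most $6m\varepsilon$. The probability that no $y_i$ lies in $N^2[q]$ is at most
$(1-\eta)^m$. If some $y_i$ does, take the first one, and choose
$z\in N[y_i]\cap N[q]$ and $z_p\in N[y_i]\cap N[p]$ by a fixed rule. These
choices are independent of $D'$, so one of $y_i,z,z_p$ lies in $D'$ with
probability at most $3m\varepsilon$. If none of these three events occurs, then
$y_i,z,z_p\in A$ and $q\in N(A)$.

The symmetric argument applies to $B$. Thus $q$ fails to be a common neighbor of
$A$ and $B$ with probability at most $12m\varepsilon+2(1-\eta)^m<1/3$. The
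expected number of common neighbors exceeds $k$, a contradiction.
\end{proof}

Boundedly many greedy steps may leave a small fraction of the region
undominated. In that case we find the required vertex among those left over.

\begin{lemma}
\label{lmm:leftover}
Let $k\ge10$ and let $P$ be a connected set. For $u\in X\setminus N[P]$ write
$K(u)=F(u)\setminus N[P]$. Let $y\in X\setminus N[P]$ and
$K=\bigcup_{u\in K(y)}K(u)$, and suppose that $|K(u)|\le k/10$ for all
$u\in K$. Then some $u\in K$ satisfies $|F(u)\setminus P|\le2k+5$.
\end{lemma}
\begin{proof}
Suppose not. For $u\in K$ let $M(u)=N(u)\cap N(P)$. The sets $N[u]$ and $P$ are
disjoint and have at most $k$ common neighbors, so
\begin{equation}
\label{eq:leftover}
|F(u)\setminus P|\le|K(u)|+|M(u)|+k .
\end{equation}
In particular, $|M(u)|\ge0.9k$.

If $u,u'\in K$ are within distance two, then a shortest path between them avoids
$P$. Counting its common neighbors with $P$ gives $|M(u)\cup M(u')|\le k+1$, and
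hence $|M(u)\setminus M(u')|\le0.1k+1$. Applying this twice shows that
$|M(y)\setminus M(u)|\le0.2k+2<|M(y)|$ for every $u\in K$, so $u$ and $y$ have a
common neighbor. Therefore $K=K(y)$, and $K(u)\subseteq K$ for all $u\in K$.
Moreover, any two of the sets $M(u)$ share at least $0.9k-2(0.1k+1)\ge2$
vertices.

Choose $u_1\in K$ to minimize $m=|M(u_1)|$, and then $u_2\in K$ to maximize
$\mu=|M(u_2)\setminus M(u_1)|$. For every $u\in K$,
\[
|M(u_1)\setminus M(u)|\le|M(u)\setminus M(u_1)|\le\mu .
\]
Pick distinct $z,z'\in M(u_1)$ uniformly at random. The expected number of
vertices of $K$ that are not adjacent to both is at most $2\mu|K|/m\le\mu$. Fix
a choice for which there are at most $\mu$ such vertices, and take
$z''\in M(u_1)\cap M(u_2)$ different from $z'$.

The sets $\{u_1,u_2,z,z''\}$ and $P\cup\{z'\}$ are disjoint and connected. They
have at least $m+\mu-3$ common neighbors in $M(u_1)\cup M(u_2)$, and at least
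$|K|-\mu-2$ further ones in $K$. Thus $m+|K|\le k+5$, and (\ref{eq:leftover})
gives $|F(u_1)\setminus P|\le2k+5$, a contradiction.
\end{proof}

\begin{lemma}
\label{lmm:two}
There is an absolute constant $c_2$ such that some $x\in X$ satisfies
$|F(x)|\le2k+c_2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lmm:three} we may assume that $k\ge10$. We may also assume that
$|F(x)|\ge2k+1$ for all $x\in X$. Take $C$ and $x_0$ from
Lemma~\ref{lmm:region}, and write $\Omega_j=\Omega(C,x_0,j)$.

The \emph{depth} of a vertex is its distance from $C$. Give each vertex outside
$C$ a \emph{parent}, namely a neighbor of depth one less. The \emph{ancestors}
of a vertex are itself, its parent, and so on until $C$ is reached. Call a
vertex \emph{deep} if its depth is at least three, or if its depth is two and
$|C|=1$. Every deep $y\in\Omega_j$ satisfies
\[
F(y)\subseteq\Omega_{j+2}\cup C\qquad\text{and}\qquad|F(y)\cap C|\le1 .
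\]

Let $Y_0$ be the set of deep vertices in $\Omega_{23}$.
Lemma~\ref{lmm:popular} applies to $U=\Omega_{25}$ and any nonempty subset of
$Y_0$. Apply it repeatedly to the part of $Y_0$ not yet dominated. After at most
$n=\lceil\delta^{-1}\ln(10c_1)\rceil$ steps we have a set $Q\subseteq N[Y_0]$
with
\[
|Q|\le n\qquad\text{and}\qquad|Y_0\setminus N[Q]|\le k/10 .
\]
Let $P$ consist of $C$ and all ancestors of vertices of $Q$. This set is
connected, and its vertices have depth at most $14$. With $b=14n+1$, every deep
$y\in X$ satisfies $|F(y)\cap P|\le b$.

Let $T=\Omega_{17}$ if $|C|=1$. Otherwise $x_0$ has depth $13$, and we let $T$
be the set of vertices in $\Omega_{17}$ of depth at least $9$. In either event
$x_0\in T$.

\smallskip
{\sc First case: some $y\in T$ lies outside $N[P]$.}
Use the notation of Lemma~\ref{lmm:leftover}. For $u\in K$, each vertex of
$K(u)$ is joined to $y$ by a path of length at most six in $G-C$, and so lies in
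$\Omega_{23}$. Its depth is at least two, and at least $9-6=3$ if $|C|>1$.
Hence $K(u)\subseteq Y_0\setminus N[Q]$, so $|K(u)|\le k/10$.
Lemma~\ref{lmm:leftover} now gives a deep vertex $u$ with $|F(u)|\le2k+5+b$.

\smallskip
{\sc Second case: $T\subseteq N[P]$.}
Delete from $P$, one at a time and in order of nonincreasing depth, the vertices
that have an ancestor in $N[x_0]$. The remaining set always contains $C$ and is
closed under taking parents, so it is connected. At the end it does not
dominate $x_0$. Let $v$ be the first vertex whose deletion leaves a set $B$ with
$T\not\subseteq N[B]$. Then $T\subseteq N[B]\cup N[v]$. The parent of $v$ is in
$B$, so $W=(X\cap N(v))\setminus N[B]$ is nonempty.

The vertex $v$ is joined to $x_0$ by a path of length at most $14$ in $G-C$.
Hence $W\subseteq\Omega_{15}$. The vertices of $W$ have depth at least two. If
$|C|>1$, then $v$ has depth at least $12$, and they have depth at least $11$.
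So every $w\in W$ is deep and satisfies $F(w)\subseteq T\cup C$.
Lemma~\ref{lmm:local} gives $x\in W$ with $|F(x)|\le2k+3+b$.
\end{proof}

Since $3k+4=3t+1$, Theorem~\ref{thm:main} follows from Lemmas~\ref{lmm:three}
and~\ref{lmm:two}, Observation~\ref{obs:reduce} and~(\ref{eq:chain}).

\subsection{Choosability and algorithmic concerns}

Combining Theorem~\ref{thm:main} with~(\ref{eq:chain}) gives the following.

\begin{corollary}
\label{cor:choose}
If $G$ is $K_{2,t}$-minor-free and $\Delta\ge\min\{3t,\,2t+c\}$, then
\[
\omega(G^2)=\chi(G^2)=\ch(G^2)=\Delta+1 .
\]
Further, \Greedy\ colors $G^2$ optimally, given only $G^2$ as input.
\end{corollary}

\section{Graphs without a $K_4$ minor}
\label{sec:sp}

When $K_4$ is also excluded, we can work inside a set with at most two
neighbors, and the count becomes exact.

\begin{theorem}
\label{thm:sp}
Let $t\ge3$, and let $G$ have no $K_4$ minor and no $K_{2,t}$ minor. If
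$\Delta\ge2t-1$, then $\ind(G^2)\le\Delta+1$. If $\Delta\ge2t+1$, then
$\ind(G^2)=\Delta$.
\end{theorem}

A \emph{piece} is a connected set $J$ such that $N(J)$ is either a single
vertex, or two vertices joined by a path that avoids $J$. We need a standard
fact.

\begin{observation}
\label{obs:series}
Let $J$ be a piece of a $K_4$-minor-free graph, with $N(J)=\{a,b\}$ and
$a\ne b$. Then there is $m\in J$ such that no component of $G[J]-m$ is adjacent
to both $a$ and $b$.
\end{observation}
\begin{proof}
Otherwise Menger's theorem gives two internally disjoint $a$--$b$ paths with
nonempty interiors in $J$. Add a shortest path in $J$ between their interiors,
and an $a$--$b$ path that avoids $J$. The result is a subdivision of $K_4$.
\end{proof}

\begin{lemma}
\label{lmm:sp}
If $G$ has no $K_4$ minor, then some $x\in X$ satisfies $|F(x)|\le2k+4$. If also
$\Delta\le2k+1$, then some $x\in X$ satisfies $|F(x)|\le2k+3$.
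\end{lemma}
\begin{proof}
Call a piece $J$ \emph{active} if some vertex of $X\cap J$ has no neighbor in
$N(J)$. For any vertex $r$ we have $X\not\subseteq N[r]$, so some component of
$G-r$ is active. Let $J$ be a minimal active piece. Write $N(J)=\{a,b\}$, where
possibly $a=b$, and let $\Pi$ be an $a$--$b$ path that avoids $J$. If $a\ne b$,
let $v\in J$ be the vertex given by Observation~\ref{obs:series}. If $a=b$, let
$v\in J$ be a neighbor of $a$.

Let $J_1,\dots,J_n$ be the components of $G[J]-v$ that meet $X$. Each $N(J_i)$
consists of $v$ and at most one of $a,b$. Each $J_i$ is a piece. Indeed, suppose
that $N(J_i)=\{v,a\}$, say. If $a=b$, use the edge $va$. If $a\ne b$, use a
$v$--$b$ path through $J$, which necessarily avoids $J_i$, followed by $\Pi$.

By minimality, every vertex of $X\cap J_i$ has a neighbor in $N(J_i)$. If
$N(J_i)=\{v\}$, these vertices would be covered by $v$. Hence
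$N(J_i)=\{v,a_i\}$ with $a_i\in\{a,b\}$.

Let $k_i\ge1$ be the largest number of common neighbors in $J_i$ of two disjoint
connected subsets of $J_i\cup\{v,a_i\}$, the first containing $v$ and the second
containing $a_i$. Take the union of all the first sets, and the union of $\Pi$
with all the second sets. These are disjoint and connected, so
\begin{equation}
\label{eq:widths}
\sum_ik_i\le k .
\end{equation}

Let $m_i\in J_i$ be the vertex given by Observation~\ref{obs:series}. The set
$(X\cap J_i)-m_i$ splits into $V_i\subseteq N(v)$ and $U_i\subseteq N(a_i)$.
These lie in the components of $G[J_i]-m_i$ that are adjacent to $v$ and to
$a_i$, respectively. For $j=1,2$, let $V_i^j$ and $U_i^j$ be their subsets at
distance exactly $j$ from $m_i$ in $G[J_i]$.

Each of these four sets has at most $k_i$ elements. Indeed, the vertices of
$V_i^1$ are common neighbors of $\{v\}$ and an $a_i$--$m_i$ path through $J_i$.
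Adding $N(m_i)\cap J_i$ to this path does the same for $V_i^2$. The argument for
$U_i^1$ and $U_i^2$ is symmetric.

A vertex of $V_i$ is not covered by $v$, so a path of length at most two joins
it to $X\setminus N[v]$. This path avoids $v$ and must contain $m_i$.
Consequently $V_i=V_i^1\cup V_i^2$, and if $V_i^2\ne\emptyset$ then
$m_i\notin N(v)$. It follows that
\[
d_i:=|X\cap J_i\cap N(v)|\le2k_i .
\]

Call $i$ \emph{open} if some vertex of $X\cap J_i$ is not adjacent to $a_i$.
Suppose first that no index is open. Since $J$ is active, $v$ lies in $X$ and
has no neighbor in $\{a,b\}$. Then $F(v)\subseteq J\cup\{a,b\}$ and
$F(v)\cap J_i\subseteq\{m_i\}\cup U_i^1$. Thus
$|F(v)|\le\sum_i(k_i+1)+3\le2k+3$, and we are done.

For an open $i$, choose $x_i\in V_i^2$ if possible, otherwise $x_i\in V_i^1$ if
possible, and otherwise $x_i=m_i$. This is a vertex of $X$ that is not adjacent
to $a_i$. In the three cases, $F(x_i)\cap J_i$ is contained in
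\[
V_i^1\cup V_i^2\cup\{m_i\},\qquad
V_i^1\cup U_i^1\cup\{m_i\},\qquad
U_i^1\cup U_i^2\cup\{m_i\},
\]
respectively. Also $F(x_i)\setminus J_i\subseteq N[v]\cup\{a_i\}$. Hence
\begin{equation}
\label{eq:count}
|F(x_i)|\le(2k_i+1)+\sum_{j\ne i}d_j+|F(x_i)\cap\{v,a,b\}|\le2k+4 .
\end{equation}
This proves the first statement.

For the second, suppose that $|F(x_i)|=2k+4$ for every open $i$. Fix an open
$i$, say with $a_i=a$. Equality in~(\ref{eq:count}) forces $a\ne b$,
$b\in N(v)$, equality in~(\ref{eq:widths}), and $d_j=2k_j$ for all $j\ne i$.
If $a_j=a$ for all $j$, we could use $\Pi-b$ in place of $\Pi$ in the proof
of~(\ref{eq:widths}), and gain $b$ as a further common neighbor. So $a_j=b$ for
some $j$. As $d_j\ge2$, the set $V_j$ is nonempty, and $j$ is open. Equality
in~(\ref{eq:count}) for $j$ now gives $a\in N(v)$ and $d_i=2k_i$. Therefore $v$
has degree at least $2k+2$, contrary to $\Delta\le2k+1$.
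\end{proof}

By Observation~\ref{obs:reduce} we have $\ind(G^2)\le\max\{\Delta,2t+1\}$ in
general, and $\ind(G^2)\le2t$ if $\Delta\le2t-1$. This proves
Theorem~\ref{thm:sp}.

\section{Lower bounds}
\label{sec:lower}

We now supply the examples behind Table~\ref{tab:thresholds}.

\begin{theorem}
\label{thm:lower}
For every $t\ge3$ there are graphs with no $K_4$ or $K_{2,t}$ minor that
satisfy, respectively,
\begin{enumerate}
\item $\Delta=2t-2$ and $\ind(G^2)\ge\Delta+2$;
\item $\Delta=2t-2$ and $\omega(G^2)=\Delta+2$;
\item $\Delta=2t$ and $\ind(G^2)\ge\Delta+1$.
\end{enumerate}
If $t\ge13$ and $t\equiv1\pmod4$, there is also a $K_{2,t}$-minor-free graph
with $\Delta=2t+1$ and $\ind(G^2)\ge\Delta+1$.
\end{theorem}
\begin{proof}
We start from two or three vertices called \emph{terminals}. A \emph{strand}
between terminals $p$ and $q$ consists of new vertices $m,u,u'$ and the edges
$mp$, $mq$, $mu$, $mu'$, $up$, $u'q$. Graphs obtained by adding strands are
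subgraphs of $2$-trees, and so have no $K_4$ minor.

Let $A$ and $B$ be disjoint connected sets in such a graph. If $A$ contains no
terminal, then it lies in one strand, and there are at most two common
neighbors. This is clear if $m\notin A$. If $m\in A$, then each of $\{p,u\}$ and
$\{q,u'\}$ contains at most one of them. Suppose instead that both sets contain
terminals. Then a strand contains at most one common neighbor, and it contains
none unless one of its terminals is in $A$ and the other is in $B$.

\smallskip
{\sc Two terminals.}
Put $k$ strands between nonadjacent terminals $p$ and $q$. By the above there is
no $K_{2,t}$ minor, and $\Delta=2k$. Each vertex $u$ is within distance two of
all of $N[p]\cup\{q,u'\}$, and symmetrically for $u'$. The remaining vertices
are within distance two of every vertex. So $G^2$ has minimum degree $2k+2$,
which proves the first statement. Deleting all the vertices $u'$ leaves a graph
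of diameter two with $2k+2$ vertices and maximum degree $2k$. This proves the
second.

\smallskip
{\sc Three terminals.}
Take a triangle of terminals, and put $\lceil k/2\rceil$, $\lfloor k/2\rfloor$
and $\lfloor k/2\rfloor$ strands on its three sides. Suppose that $A$ and $B$
both contain terminals. They have at most $k$ common neighbors if together they
contain all three terminals, and at most $\lceil k/2\rceil+1\le k$ otherwise.
So there is no $K_{2,t}$ minor.

If $k$ is even, all terminals have degree $2k+2$. If $k$ is odd, one terminal
has degree only $2k$. In that case we take three copies of the graph and join
these three terminals in a triangle. This creates neither minor, since $K_4$ and
$K_{2,t}$ are biconnected. Now all terminals have degree $\Delta=2k+2$. Every
vertex lies in $N[p]$ for some terminal $p$, and is within distance two of a
vertex outside $N[p]$. Hence $G^2$ has minimum degree at least $\Delta+1$, which
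proves the third statement.

\smallskip
{\sc Double strands.}
Let $k\ge12$ be divisible by four. A \emph{double strand} between $p$ and $q$
has vertices $x_1,x_2,z_1,z_2$ adjacent to $p$, and vertices
$x_1',x_2',z_1',z_2'$ adjacent to $q$. Its other edges are $x_iz_i$, $x_i'z_i'$
and $z_iz_j'$ for $i,j\in\{1,2\}$. Put $k/4$ double strands on each side of a
triangle of terminals.

A connected set without a terminal has at most $9\le k$ neighbors. So let $A$
and $B$ both contain terminals. As before, a double strand contains a common
neighbor only if, say, $p\in A$ and $q\in B$. Each of the four pairs
$\{x_i,z_i\}$ and $\{x_i',z_i'\}$ then contains at most one. An unprimed pair
contains one only if some $z_j'\in B$, and a primed pair contains one only if
some $z_i\in A$. If both of these happen, the pairs containing that $z_i$ and
that $z_j'$ contain none. So each double strand contributes at most two common
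neighbors. The total is at most $\max\{k,\,k/2+1\}=k$, and there is no $K_{2,t}$
minor.

The terminals have degree $2k+2$. Every vertex lies in $N[p]$ for some terminal
$p$, and is within distance two of two vertices outside $N[p]$. Hence
$\ind(G^2)\ge2k+4=2t+2$. Adding the star $K_{1,2t+1}$ as a new component gives
the last statement.
\end{proof}

Thus both thresholds in Theorem~\ref{thm:sp} are sharp, and the second one fails
in general if $K_4$ minors are allowed. The thresholds in Theorem~\ref{thm:main}
and Corollary~\ref{cor:choose} are sharp up to the value of $c$, whose best
value we leave open. Finally, no other minor-closed class has these properties.

\begin{corollary}
\label{cor:classes}
For a minor-closed class $\mathcal C$ the following are equivalent.
\begin{enumerate}
\item Some $K_{2,t}$ does not belong to $\mathcal C$.
\item Every $G\in\mathcal C$ with $\Delta$ sufficiently large has
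$\ind(G^2)=\Delta$.
\item Every $G\in\mathcal C$ with $\Delta$ sufficiently large has
$\chi(G^2)=\Delta+1$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first statement implies the second by Theorem~\ref{thm:main}, and the second
implies the third by~(\ref{eq:chain}). For $t\ge2$ the graph $K_{2,t}$ has
maximum degree $t$ and its square is $K_{t+2}$, so the third implies the first.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
G.~Agnarsson and M.~M.~Halld\'orsson.
On colorings of squares of outerplanar graphs.
arXiv:0706.1526, (2007). An earlier version appeared in SODA 2004.

\bibitem{CP}
T.~Calamoneri and R.~Petreschi.
$L(h,1)$-labeling subclasses of planar graphs.
\emph{Journal of Parallel and Distributed Computing}, \textbf{64}: 414--426,
(2004).

\bibitem{CDY}
Y.~Civan, Z.~Deniz and M.~A.~Yetim.
Bounding the chromatic number of squares of $K_4$-minor-free graphs.
\emph{Discrete Mathematics}, \textbf{342}, (2019).

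\bibitem{Cranston}
D.~W.~Cranston.
Coloring, list coloring, and painting squares of graphs (and other related
problems).
\emph{Electronic Journal of Combinatorics}, Dynamic Survey DS25.
arXiv:2210.05915.

\bibitem{FS}
J.~Fox and B.~Sudakov.
Dependent random choice.
\emph{Random Structures and Algorithms}, \textbf{38}: 68--99, (2011).

\bibitem{HHMR}
F.~Havet, J.~van den Heuvel, C.~McDiarmid and B.~Reed.
List colouring squares of planar graphs.
arXiv:0807.3233, (2008).

\bibitem{HW}
T.~J.~Hetherington and D.~R.~Woodall.
List-colouring the square of an outerplanar graph.
\emph{Ars Combinatoria}, \textbf{101}: 333--342, (2011).

\bibitem{LW}
K.-W.~Lih and W.-F.~Wang.
Coloring the square of an outerplanar graph.
\emph{Taiwanese Journal of Mathematics}, \textbf{10}: 1015--1023, (2006).

\bibitem{LWZ}
K.-W.~Lih, W.-F.~Wang and X.~Zhu.
Coloring the square of a $K_4$-minor free graph.
\emph{Discrete Mathematics}, \textbf{269}: 303--309, (2003).

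\bibitem{LuWang}
Y.~Lu and G.~Wang.
A proof of Wegner's conjecture for sufficiently large maximum degree.
arXiv:2612.15150, (2026).

\bibitem{Wegner}
G.~Wegner.
Graphs with given diameter and a coloring problem.
Technical report, University of Dortmund, (1977).

\end{thebibliography}
\end{document}
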